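\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{\bf Approximating the optimal competitive ratio\\ on any number of related machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online makespan minimization with jobs arriving one by one. Chen, Ye and Zhang showed that, on $m$ identical machines, an online algorithm whose competitive ratio is within a factor $1+\eps$ of the best possible can be computed in time $m^{2^{O(\eps^{-2}\log^2(1/\eps))}}$. For machines of different speeds, polynomial schemes were known only for constant $m$. We give a scheme for $Q||C_{max}$ in which both $m$ and the speeds are part of the input. It runs in time $(m/\eps)^{O(\eps^{-3}\log(1/\eps))}$, and in time $m^{O(\eps^{-2})}$ on identical machines. The same bounds hold for the number of jobs that the adversary needs. The main tool is a way of following any online schedule with a few blocks of machines while losing few jobs. For identical machines it also gives a partial answer to a question of Megow and Wiese: the optimal ratio is monotone in $m$ up to an error $\eps$ and $\mathrm{poly}(1/\eps)$ extra machines.

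\bigskip
\noindent{\bf Keywords:} Competitive analysis; Online scheduling; Related machines; Approximation schemes.
\end{abstract}

\section{Introduction}

G\"unther et al.~\cite{GMMW} introduced \emph{competitive ratio approximation schemes}, or \emph{competitive schemes} for short. Given $\eps>0$, such a scheme computes an online algorithm whose competitive ratio is at most $1+\eps$ times the optimal one, and it estimates that ratio to the same accuracy.

A natural target is makespan minimization over list. There are $m$ machines with known speeds, and a job of size $p$ takes time $p/s$ on a machine of speed $s$. Each job must be assigned before the next is revealed. The problem is denoted by $Q||C_{max}$, and by $P||C_{max}$ when the speeds are equal. For identical machines, list scheduling has ratio $2-1/m$~\cite{Graham}. For large $m$ the best known upper bound is $1.9201$~\cite{FW}, and the lower bound $1.88$~\cite{Rudin} was recently raised to $1.8871$~\cite{XT}. Even the case $m=4$ is open~\cite{Janke}. For arbitrary speeds, Aspnes et al.~\cite{AAFPW} gave an $8$-competitive algorithm, which was improved to $5.829$ in~\cite{BCK}. The current lower and upper bounds are $e$ and $4.858$~\cite{CX}.

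Two competitive schemes are known in this model. Megow and Wiese~\cite{MW} treat a constant number of identical or related machines. Chen, Ye and Zhang~\cite{CYZ} treat an arbitrary number of identical machines, in time $m^{\Lambda}$ with $\Lambda=2^{O(\eps^{-2}\log^2(1/\eps))}$. They also show that $O((m+1)^{\Lambda}/\eps)$ jobs suffice for the adversary. Their extension to related and unrelated machines again needs $m$ to be constant.

We strengthen the main result of~\cite{CYZ} in both generality and running time (Theorem~\ref{th:main}). We give a competitive scheme for any number of related machines, with no restriction on the speeds, that runs in time $(m/\eps)^{O(\eps^{-3}\log(1/\eps))}$. On identical machines it runs in time $m^{O(\eps^{-2})}$, so the exponent drops from exponential to quadratic in $1/\eps$. The bound on the length of the adversary's list improves in the same way.

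\paragraph{General Ideas}
We take from~\cite{CYZ} the plan of solving a finite game on rescaled schedules. A position of our game does not say which jobs are on which machine. It keeps the machine loads and, separately, the multiset of jobs. Computer searches for online bin stretching use such positions~\cite{Lies}, and Lhomme et al.~\cite{LCB} prove that these searches converge for fixed $m$. As in the offline scheme of Hochbaum and Shmoys~\cite{HS}, a job is small or not relative to the speed of a machine. Containers for small jobs and the deletion of very slow machines are also used in~\cite{MW}.

These devices are not enough for related machines. The speeds fall into about $\log m$ dyadic bands, each with polynomially many states, which gives $m^{\Theta(\log m)}$ positions. We therefore group the machines of each band into blocks that act in unison. We show that blocks can follow any online schedule, losing only the work of $\mathrm{poly}(1/\eps)$ blocks each time the optimum doubles. The lost jobs are small for much faster machines, which absorb them. Hence a band needs many blocks only if its total speed is large compared with what the faster bands can spare. We allot the spare speed along a convex minorant, and then the product of the numbers of blocks over all bands telescopes to a polynomial in $m$. The small jobs are routed by a flow on the path of bands, which is cheap enough to store.

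There are several extensions. The optimal ratio for the worst choice of $m$ speeds can be approximated within the same time bound. For identical machines, Megow and Wiese~\cite{MW} asked how the optimal ratio $\rho(m)$ depends on $m$, and suggested that it increases. We show that an algorithm with $k$ extra machines attains ratio $\rho(M)+O(k^{-1/5})$ against the optimum on $m$ machines, for every $M\ge\max\{m,k\}$. The optimal ratio with $k$ extra machines has a limit when $k\to\infty$ and $k=o(m)$. With $\delta m$ extra machines, ratio $\rho(m)+\eps$ is obtained from a game whose size does not depend on $m$. Theorem~\ref{th:main} itself uses no extra machines.

All algorithms are deterministic. We write $\rho(P)$ for the infimum of the competitive ratios achievable on a machine set $P$, and we assume $m\ge2$. In the proofs $\eps=2^{-\omega}$ for a sufficiently large integer $\omega$, and $w=\omega+5$. Logarithms are binary and the constants in $O(\cdot)$ are absolute.

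\section{Structuring Instances}\label{sec:structure}

A positive number lies in \emph{band} $k$ if it belongs to $(2^{-k-1},2^{-k}]$. It is \emph{round} if it is also a multiple of $\eps2^{-k}$. Each band contains $1/(2\eps)$ round numbers. Halving preserves roundness, and rounding up costs a factor of at most $1+2\eps$.

Scale the largest speed to $1$, delete the machines slower than $\eps/m$, and round the other speeds up. Jobs meant for a deleted machine can be redirected to one fastest machine. So online algorithms translate in both directions, losing a factor $1+O(\eps)$ on each list. The speeds now lie in bands $0,\dots,N$, where $N\le\log(m/\eps)$ is the band of the slowest machine. For identical machines $N=0$. Let $c_k$ be the total speed of band $k$, and let $C_k=c_0+\dots+c_k$.

\begin{lemma}\label{le:shares}
One can compute numbers $1/(N+1)\le\beta_0\le\dots\le\beta_N\le m$ such that
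\[
\sum_{i\le k}\beta_i\le C_k\quad(0\le k\le N),\qquad \sum_{k=0}^N \frac{c_k}{\beta_k}=N+1 .
\]
\end{lemma}
\begin{proof}
Put $C_{-1}=0$ and take the lower convex hull of the points $(k,C_k)$, $-1\le k\le N$. Let $\beta_k$ be its slope on $[k-1,k]$. The slopes are nondecreasing, their sum is $C_N\le m$, and $\beta_0=\min_k C_k/(k+1)\ge1/(N+1)$. The hull lies below the points, which gives the inequalities. Along an edge of the hull the slope is the average of the $c_k$, so the terms $c_k/\beta_k$ of this edge add up to their number.
\end{proof}

We put $q_k=\eps^7\beta_k$. This is the precision with which we will count the jobs that are just small enough for band $k$.

Consider a list of jobs with round sizes. The \emph{volume} of a set of jobs is their total size. Sizes, volumes and makespans are measured in units of a \emph{scaling factor} $T$. It is a power of two that is doubled from time to time, and the period between two doublings is a \emph{phase}. All sizes will be at most $1$.

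Let $g=\eps2^{-N}$. The \emph{types} are the round numbers in $[g,1]$, and a job of size $p$ has type $\max\{p,g\}$. Types above $\eps$ are \emph{top} types. Any other type $p$ has a \emph{level}, the largest $k\le N$ with $p\le\eps2^{-k}$. Let $\Pi_k$ be the set of types of level $k$. Then $\Pi_N=\{g\}$, and $|\Pi_k|=1/(2\eps)$ for $k<N$. A job is \emph{small} for band $k$ if its size is at most $\eps2^{-k}$, that is, if its level is at least $k$. It then takes time at most $2\eps$ on a machine of that band.

The \emph{quantum} of a type is $q(p)=p$ for a top type, and $q(p)=p\max\{1,\lfloor q_k/p\rfloor\}\ge q_k/2$ for $p\in\Pi_k$. Let $[z]_p$ be $z$ rounded down to a multiple of $q(p)$. If $z$ is a multiple of $p$, this loses nothing for a top type and at most $q_k$ for $p\in\Pi_k$. For $p=g$ and any $z$ it loses at most $\max\{g,q_N\}\le\eps\beta_N$, because $\beta_N\ge2^{-N}$.

Let $Y(p)$ be the volume of the jobs of type $p$ released in the current phase, and let $y(p)=[Y(p)]_p$. The whole list is summarized by its \emph{record} $x$, which is initially zero. Within a phase, $x(p)$ grows by the same amounts as $y(p)$. At a doubling, $y$ returns to zero and $x$ is replaced by
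\begin{equation}\label{eq:double}
x'(p)=\Big[\tfrac12\sum_{p':\ \max\{p'/2,\,g\}=p}x(p')\Big]_p .
\end{equation}
Let $J(x)$ be the instance with $x(p)/p$ jobs of size $p$ for each type $p$.

\begin{lemma}\label{le:record}
If a list $I$ has record $x$, then $|\OPT(I)-\OPT(J(x))|\le7\eps$.
\end{lemma}
\begin{proof}
The \emph{deficit} of $p$ is the volume of type $p$ in $I$ minus $x(p)$. It is nonnegative, and it is zero for top types. For $p\in\Pi_k$ with $k<N$, induction on the phases bounds it by $4q_k/2+q_k+q_k=4q_k$. The three terms come from the old deficit of $2p$, from~\eqref{eq:double}, and from $Y(p)-y(p)$. So level $k<N$ has total deficit at most $2q_k/\eps\le\eps\beta_k$. In the same way, the deficit of $g$ is at most $(5\eps\beta_N+\eps\beta_N)/2+2\eps\beta_N=5\eps\beta_N$.

Take an optimal schedule of $J=J(x)$ and remove the jobs of type $g$. The remaining jobs all occur in $I$. Insert the other jobs of $I$ in order of increasing level. A job of level $k$ goes to a machine of least completion time in bands $0,\dots,k$. At that moment these bands carry volume at most
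\[
\OPT(J)\,C_k+5\eps\sum_{i\le k}\beta_i\le(\OPT(J)+5\eps)\,C_k ,
\]
where for $k=N$ we compare the total volumes of $I$ and $J$. Hence $\OPT(I)\le\OPT(J)+7\eps$. Conversely, schedule the jobs of $J$ larger than $g$ as in an optimal schedule of $I$, and insert those of size $g$ greedily. Since $J$ has no more volume than $I$, we get $\OPT(J)\le\OPT(I)+2\eps$.
\end{proof}

Jansen, Klein and Verschae~\cite{JKV} approximate the offline optimum of $n$ jobs on related machines within a factor $1+\eps$ in time $2^{\tilde O(1/\eps)}+\mathrm{poly}(n)$. We denote by $E(x)$ the value that their algorithm returns for $J(x)$, so $\OPT(J(x))\le E(x)\le(1+\eps)\OPT(J(x))$.

\section{Constructing a Graph of Positions}\label{sec:graph}

A \emph{class} consists of all machines of one speed. Let $b_k=1$ for $k<w$. For $k\ge w$, let $b_k$ be the largest power of two not exceeding $\max\{1,2^kq_{k-w}\}$. From a class of $n$ machines in band $k$ we form $\lfloor n/b_k\rfloor$ \emph{blocks} of $b_k$ machines each. Some machines may be left over.

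Each block of band $k$ has a \emph{label}, which is a multiple of $u_k=\eps^22^{-k}$ in $[0,32\cdot2^{-k}]$. It stands for the volume reserved on each machine of the block. Labels start at zero, must stay in this range, and change in three ways.
\begin{itemize}
\item A \emph{step} of size $p$ adds $p$ to one label. Here $p$ is a type with $\eps2^{-k}\le p\le32\cdot2^{-k}$, and hence a multiple of $u_k$. If $p>\eps2^{-k}$, the step opens on each machine of the block a \emph{slot} for one job of size $p$. If $p=\eps2^{-k}$, it opens on each of them a \emph{container} of size $p$ for small jobs.
\item A \emph{raise} increases one label and opens nothing.
\item A \emph{doubling} of $T$ halves all labels and rounds them up to multiples of $u_k$. All slots and containers expire.
\end{itemize}
Each band has $H=32\eps^{-2}+1$ labels and at most $d=w/(2\eps)+1$ step sizes. The next lemma says that little is lost by using blocks. It is proved in Appendix~\ref{ap:follow}.

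\begin{lemma}\label{le:follow}
Suppose $n$ machines carry labels from an $H$-element set $\{0,u,2u,\dots,B\}$. The labels start at zero and change online by doublings and by steps of at most $d$ sizes. Let $b>0$ be real. Then $\lfloor n/b\rfloor$ blocks, subject to the same doublings, can be operated online by steps and raises so that the following always hold.
\begin{enumerate}
\item No block label exceeds the largest machine label.
\item If the machines have made $F$ steps of size $p$ in the current phase, then the blocks have made at least $F/b-H(d+1)B/p$ such steps.
\end{enumerate}
If $b=1$, the blocks can make exactly $F$ such steps.
\end{lemma}

A \emph{position} consists of
\begin{itemize}
\item the vectors $x$ and $y$;
\item the number of blocks of each class with each label;
\item the number of steps of each size made in each band in the current phase;
\item nonnegative multiples $v(p)$ and $t_k$ of $q_k$, for $0\le k\le N$ and $p\in\Pi_k$, with $t_N=0$.
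\end{itemize}
We set $t_{-1}=0$, and $v(p)=0$ for top types. One should think of $v(p)$ as the volume of type $p$ sent to containers, and of $t_k$ as the volume passed from band $k+1$ to band $k$. The step counts determine the total size $S(p)$ of the slots of size $p$ on all machines, and the total size $Z_k$ of the containers in band $k$. A position is \emph{feasible} if
\begin{align}
y(p)&\le S(p)+v(p)&&\text{for every type }p,\label{eq:cover}\\
\sum_{p\in\Pi_k}v(p)+t_k&\le Z_k+t_{k-1}+\eps\beta_k&&\text{for }0\le k\le N.\label{eq:flow}
\end{align}

The game starts at the position $\phi_0$ in which all labels and counters are zero. In each \emph{stage} the adversary makes one of two moves. He may \emph{announce} a type $p$, which adds $q(p)$ to $x(p)$ and $y(p)$. Or he may \emph{double}, which applies~\eqref{eq:double}, halves the labels as above, and resets $y$, $v$, $t$ and the step counts to zero. A move is allowed only if the new record satisfies $E(x)\le2$. The scheduler replies with any number of raises and steps, and may increase entries of $v$ and $t$. He must end in a feasible position.

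Let $G$ be the graph of the feasible positions reachable from $\phi_0$, together with the moves and replies between them. Let $\Gamma$ be the number of these positions. The following bound is proved in Appendix~\ref{ap:count}.

\begin{lemma}\label{le:count}
Both $\Gamma$ and the time needed to construct $G$ are at most $(m/\eps)^{O(\eps^{-3}\log(1/\eps))}$. For identical machines they are at most $m^{O(\eps^{-2})}$.
\end{lemma}

\section{Best Responses}

The \emph{instant ratio} of a position $\phi$ with record $x$ is
\[
\rho_0(\phi)=\frac{\max\{\ell/s:\text{ some block of speed $s$ has label }\ell\}}{\max\{E(x),1/4\}} .
\]
The term $1/4$ keeps the adversary from exploiting rounding errors by doubling too early. Define
\[
\rho_{n+1}(\phi)=\max\Big\{\rho_0(\phi),\ \max_{\text{moves}}\ \min_{\text{replies }\phi'}\rho_n(\phi')\Big\},
\]
where a minimum over no replies is $\infty$. So $\rho_n(\phi)$ is the largest instant ratio that the adversary can force from $\phi$ within $n$ stages.

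\subsection{Bounding the stages and the running time}

\begin{theorem}\label{th:main}
Let $P$ be a set of $m$ machines with rational speeds, and let $0<\eps\le1/2$. One can compute $\rho(P)$ up to an additive error $\eps$, together with an online algorithm on $P$ of competitive ratio at most $\rho(P)+\eps$. Up to a fixed polynomial in the input length, the preprocessing time and the time per job are at most
\[
n_0=\begin{cases}
(m/\eps)^{O(\eps^{-3}\log(1/\eps))}&\text{for arbitrary speeds},\\
m^{O(\eps^{-2})}&\text{for identical machines}.
\end{cases}
\]
Moreover, every online algorithm on $P$ has ratio at least $\rho(P)-\eps$ on some list of at most $n_0$ jobs.
\end{theorem}

The proof rests on three lemmas.

\begin{lemma}\label{le:stable}
We have $\rho_n=\rho_\Gamma$ for all $n\ge\Gamma$.
\end{lemma}
\begin{proof}
Fix $r$. The sets $\{\phi:\rho_n(\phi)\ge r\}$ increase with $n$, and each is obtained from the previous one by the same rule. Two consecutive sets therefore agree for some $n\le\Gamma$, and the sequence is constant from there on.
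\end{proof}

Put $\hat\rho=\rho_\Gamma(\phi_0)$. The next two lemmas compare $\hat\rho$ with real algorithms. Their proofs are in Appendix~\ref{ap:strategies}.

\begin{lemma}\label{le:lower}
If an online algorithm has ratio at most $r\le8$ on all lists of at most $\Gamma m^2/\eps^2$ jobs, then $\hat\rho\le r+O(\eps)$.
\end{lemma}

There is an $8$-competitive algorithm for every set of related machines~\cite{AAFPW}. So $\hat\rho\le8+O(\eps)$, and Lemma~\ref{le:lower} holds for $r>8$ as well.

\begin{lemma}\label{le:upper}
From $G$ one obtains an online algorithm of competitive ratio at most $\hat\rho+O(\eps)$. Its time per job is polynomial in the size of $G$, in $1/\eps$ and in the input length.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Round the speeds as in Section~\ref{sec:structure}, construct $G$, and compute $\hat\rho$ by $\Gamma$ iterations of the recurrence. Lemmas~\ref{le:lower} and~\ref{le:upper} give $|\hat\rho-\rho(P)|=O(\eps)$. Lemma~\ref{le:upper} provides the algorithm, and Lemma~\ref{le:lower} provides the short lists. The bounds follow from Lemma~\ref{le:count}, after dividing $\eps$ by a suitable constant.
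\end{proof}

Appendix~\ref{ap:ext} applies the same tools to worst-case speeds and to identical machines with a few extra machines.

\section{Concluding Remarks}

Online makespan minimization has a polynomial competitive scheme on all sets of related machines, with an exponent polynomial in $1/\eps$. The scheme is still far too slow to improve the known numerical bounds.

We have not obtained a scheme with running time $f(\eps)\,\mathrm{poly}(m)$ on exactly $m$ identical machines. Nor can we approximate $\sup_m\rho(m)$, as asked in~\cite{MW}. Theorem~\ref{th:identical} removes the dependence on $m$ only with extra machines. The difficulty is that the jobs lost in Lemma~\ref{le:follow} then have no faster machine to go to, and a single machine can matter. Indeed, $m$ unit jobs force ratio $2$ on an algorithm that has only $m-1$ machines. It remains open whether $\rho(m)$ converges to the constant $\rho_\infty$ of Theorem~\ref{th:identical}.

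\appendix

\section{Following a schedule with blocks}\label{ap:follow}

\begin{proof}[Proof of Lemma~\ref{le:follow}]
For $b=1$ each block copies one machine. In general, let $M(\ell)$ and $M'(\ell)$ be the numbers of machines and of blocks with label at least $\ell$. We maintain
\begin{equation}\label{eq:dominate}
M'(\ell)\le M(\ell)/b\qquad\text{for all }\ell,
\end{equation}
which implies the first claim. A doubling applies one nondecreasing map to all labels, so it preserves~\eqref{eq:dominate}. At the start of a phase we raise the blocks, keeping their sorted order, until $M'(\ell)=\lfloor M(\ell)/b\rfloor$ for all $\ell$. If $n_\ell$ machines and $n'_\ell$ blocks then have label exactly $\ell$, we get $n'_\ell>n_\ell/b-1$.

Let $F(\ell,p)$ count the machine steps from $\ell$ to $\ell+p$ in this phase. After each such step we issue \emph{requests} for the pair $(\ell,p)$, until their number in this phase is $\lfloor F(\ell,p)/b\rfloor$. A request is served by a block with label $\ell$, if there is one, and this block makes a step of size $p$. Otherwise it is served by an imaginary block with label $\ell$, which also moves to $\ell+p$. If there is no such imaginary block either, we create one. Imaginary blocks are discarded at the end of the phase.

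Only the pairs $(\ell',p)$ with $\ell'<\ell\le\ell'+p$ change $M(\ell)$ or $M'(\ell)$. Each has added $F(\ell',p)$ to the former and at most $F(\ell',p)/b$ to the latter. So~\eqref{eq:dominate} holds throughout the phase.

Consider the moment when the $j$th imaginary block created at $\ell$ has just served its first request. No block of either kind is left at $\ell$. Let $R_{in},R_{out}$ count the requests so far that lead into and out of $\ell$, and let $F_{in},F_{out}$ count the corresponding machine steps. Then
\[
n'_\ell+R_{in}+j=R_{out}\le F_{out}/b\le(n_\ell+F_{in})/b .
\]
At most $d$ pairs lead into $\ell$, and their requests are up to date, so $R_{in}\ge F_{in}/b-d$. Therefore $j<d+1$, and at most $Hd$ imaginary blocks are created in the phase. Each serves at most $B/p$ requests of size $p$. There are at least $F/b-H$ requests of that size. Since $p\le B$, the second claim follows.
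\end{proof}

\section{Counting positions}\label{ap:count}

\begin{proof}[Proof of Lemma~\ref{le:count}]
Let $L=\log(m/\eps)$, and put $\beta_k=\beta_N$ for $k>N$. Telescoping gives
\begin{equation}\label{eq:telescope}
\sum_{k=0}^N\log(\beta_{k+w}/\beta_k)\le w\log(\beta_N/\beta_0)=O(\omega L).
\end{equation}
We also use that, for $R\ge1$, at most $(O(R))^n$ vectors in $\mathbb Z^n$ have $\ell_1$-norm at most $nR$. We count the parts of a position separately.

\medskip\noindent\textbf{Labels and steps.}
Let $a_k$ be the number of blocks in band $k$. For $k<w$ we use $a_k\le m$. For $k\ge w$ the band has at most $2^{k+1}c_k$ machines, and $b_k\ge2^{k-1}q_{k-w}$. Hence
\[
1+a_k\le1+\frac{4c_k}{q_{k-w}}\le4\eps^{-7}\Big(1+\frac{c_k}{\beta_k}\Big)\frac{\beta_k}{\beta_{k-w}} .
\]
By Lemma~\ref{le:shares} and~\eqref{eq:telescope},
\begin{equation}\label{eq:blocks}
\sum_{k=0}^N\log(1+a_k)=O(\omega L).
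\end{equation}
A band has at most $1/(2\eps)$ classes. So the label counts take at most $\prod_k(1+a_k)^{H/(2\eps)}=2^{O(\eps^{-3}\omega L)}$ values. A block makes at most $32/\eps$ steps per phase. So the step counts take at most $\prod_k(1+32a_k/\eps)^d=2^{O(\omega^2L/\eps)}$ values.

\medskip\noindent\textbf{Records.}
The instance $J(x)$ has a schedule of makespan at most $2$. For each of the $\omega/(2\eps)$ top types, $x(p)$ thus takes at most $1+2m/\eps$ values. A job of level $k<N$ is larger than $\eps2^{-k-1}$, so in this schedule it lies in a band $j\le k+w$. The same is trivially true for $k=N$. Therefore
\[
\sum_{k=0}^N\sum_{p\in\Pi_k}\frac{x(p)}{\beta_{k+w}}\le\sum_{j=0}^N\frac{2c_j}{\beta_j}=2(N+1).
\]
So the integers $\lfloor x(p)/\beta_{k+w}\rfloor$ can be chosen in $2^{O(L/\eps)}$ ways. Given these, each $x(p)$ has at most $1+2\beta_{k+w}/q_k$ values, because $q(p)\ge q_k/2$. By~\eqref{eq:telescope} there are $2^{O(\omega L/\eps)}$ possible vectors $x$. Since $y\le x$, the same count applies to $y$.

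\medskip\noindent\textbf{Flows.}
Put $v_k=\sum_{p\in\Pi_k}v(p)$ and $\Delta_k=t_k-t_{k-1}$. The range of the labels gives $Z_k\le64c_k$, so~\eqref{eq:flow} gives $v_k+\Delta_k\le64c_k+\beta_k$. Since $t_{-1}=t_N=0$ and $\beta$ is nondecreasing,
\[
\sum_{k=0}^N\frac{\Delta_k}{\beta_k}=\sum_{k=0}^{N-1}t_k\Big(\frac1{\beta_k}-\frac1{\beta_{k+1}}\Big)\ge0 .
\]
By Lemma~\ref{le:shares}, it follows that $\sum_kv_k/\beta_k\le65(N+1)$. The positive terms $\Delta_k/\beta_k$ also sum to at most $65(N+1)$, and so $\sum_k|\Delta_k|/\beta_k\le130(N+1)$. Being a multiple of $q_k$, the number $t_k$ is determined by $t_{k-1}$ and $\lfloor\Delta_k/q_k\rfloor$. Thus $v$ and $t$ are determined by $O((N+1)/\eps)$ integers, namely $v(p)/q_k$ and $\lfloor\Delta_k/q_k\rfloor$, of $\ell_1$-norm $O((N+1)\eps^{-7})$. This leaves $2^{O(\omega L/\eps)}$ possibilities.

\medskip
The product of these bounds is $2^{O(\eps^{-3}\omega L)}$. For identical machines there is one class, and the product is at most $(m+1)^H2^{O(\omega L/\eps)}=m^{O(\eps^{-2})}$.

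The descriptions above let us enumerate all candidates for positions. Each instance $J(x)$ that must be evaluated has $O(m^2/\eps^2)$ jobs. The bounds on label and step counts also hold in the middle of a reply. So all replies can be found by a graph search over single raises and steps, followed by an enumeration of $v$ and $t$. This constructs $G$ within the stated time.
\end{proof}

\section{Strategies for the two players}\label{ap:strategies}

\subsection{From an online algorithm to the game}

\begin{proof}[Proof of Lemma~\ref{le:lower}]
Let $A$ be the algorithm. We describe a strategy for the scheduler that lasts $\Gamma$ stages. Start with $T=1$, and double $T$ whenever the adversary doubles. When he announces $p$, give $A$ another $q(p)/p\le m^2/\eps^2$ jobs of size $p$. The list given to $A$ has record $x$. By Lemma~\ref{le:record}, the makespan of $A$ is at most $r(E(x)+7\eps)$.

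Give each machine of $A$ a label. Suppose it has speed $s$ and lies in band $k$. It makes a step of size $p$ when it receives a job of size $p$ that is not small for its band. It opens a container whenever the volume of its small jobs in this phase exceeds the size of its containers. In each phase, unused container space and rounding add at most $\eps2^{-k}+u_k\le4\eps s$ to the label. Older errors are halved at each doubling. So the label exceeds the volume on the machine by at most $8\eps s$, and
\begin{equation}\label{eq:label}
\text{label}/s\le r(E(x)+7\eps)+8\eps\le32 .
\end{equation}
In particular, all labels and step sizes are in the permitted range.

The blocks of each class follow all machines of that class by Lemma~\ref{le:follow}. If $b_k=1$, nothing is lost. Otherwise $k\ge w$ and $b_k2^{-k}\le q_{k-w}$. For each step size, the total size of the slots or containers lost in the class is then at most $32H(d+1)q_{k-w}$. Every step size $p$ of this class satisfies $p\le32\cdot2^{-k}=\eps2^{-(k-w)}$, so it has level at least $k-w$. A given size is a slot size for at most $w/(2\eps)$ classes, and
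\[
\frac{w}{2\eps}\cdot32H(d+1)=O(\omega^2\eps^{-4})\le\eps^{-5}.
\]
Consequently, no slots of top types are lost. The lost slots of a type of level $j$ have total size at most $\eps^{-5}q_j$. The lost containers of band $k$ have total size at most $\eps^{-5}q_k$.

Now consider how $A$ has placed the jobs of the current phase. Let $V(p)$ be the volume of type $p$ on machines for which it is small. Let $W_k$ be the volume of small jobs in band $k$. Let $\Theta_k$ be the volume of jobs of level above $k$ in bands $0,\dots,k$, so that $\Theta_{-1}=\Theta_N=0$. Counting the jobs of level at least $k$ in bands $0,\dots,k$ in two ways gives
\[
\sum_{p\in\Pi_k}V(p)+\Theta_k=W_k+\Theta_{k-1}.
\]
For $p\in\Pi_k$, the scheduler takes $v(p)$ and $t_k$ to be $V(p)+\eps^{-5}q_k$ and $\Theta_k$, rounded up to multiples of $q_k$. These do not decrease within a phase. The bound on the lost slots gives~\eqref{eq:cover}. Since $Z_k\ge W_k-\eps^{-5}q_k$, we also have
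\[
\sum_{p\in\Pi_k}v(p)+t_k-Z_k-t_{k-1}\le\Big(\frac{\eps^{-5}+1}{2\eps}+1+\eps^{-5}\Big)q_k\le\eps^{-6}q_k=\eps\beta_k,
\]
which is~\eqref{eq:flow}. So every reply is feasible. By~\eqref{eq:label} and the first claim of Lemma~\ref{le:follow}, every instant ratio is at most $r+O(\eps)$.
\end{proof}

\subsection{From the game to an online algorithm}

\begin{proof}[Proof of Lemma~\ref{le:upper}]
Round each arriving size up to a round number, losing a factor $1+2\eps$. Compute the makespan of a $2$-approximate offline schedule of the current list. Let $T$ be the least power of two that is at least all values computed so far. In units of $T$ we then have $1/4\le\OPT\le1$.

We play both sides of the game, starting at $\phi_0$ with the scaling factor of the first job. When a job arrives, the adversary first doubles until the new $T$ is reached. Then the job is added to $Y(p)$, where $p$ is its type. If $[Y(p)]_p$ increases, it does so by one quantum, and the adversary announces $p$. These moves are allowed, because $E(x)\le(1+\eps)(1+7\eps)\le2$ by Lemma~\ref{le:record}. The scheduler always chooses a reply that minimizes $\rho_\Gamma$. By Lemma~\ref{le:stable}, a reply exists and the instant ratio never exceeds $\hat\rho$. We carry out his steps and raises on actual blocks.

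Then we place the job. If a slot of size $p$ is free, the job takes it. Otherwise, the jobs of type $p$ in this phase that found no slot, including this one, have volume
\[
Y(p)-S(p)\le v(p)+Y(p)-y(p)
\]
by~\eqref{eq:cover}. The right side is zero for a top type. So $p$ has some level $k$, and we \emph{offer} the job to band $k$. Since $v$ does not decrease within a phase, the volume offered directly to band $k$ in the phase is always at most $\sum_{p\in\Pi_k}v(p)+\eps\beta_k$.

The \emph{room} of a machine of speed $s$ is the size of its containers plus $2\eps s$. This includes the machines outside the blocks, which have no containers. A job offered to band $k$ is accepted by any machine of the band that has so far accepted less volume than its room in this phase. If there is none, the job is passed on and offered to band $k-1$.

We claim that the volume passed on by band $k$ in the phase is always at most $t'_{k-1}$, where
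\[
t'_k=t_k+2\eps\Big(C_k-\sum_{i\le k}\beta_i\Big)\ge0,\qquad t'_{-1}=0.
\]
We use downward induction on $k$; nothing is passed to band $N$. When band $k$ passes on a job, it has accepted volume at least $Z_k+2\eps c_k$. So by~\eqref{eq:flow} the volume it has passed on, including this job, is at most
\[
\sum_{p\in\Pi_k}v(p)+\eps\beta_k+t'_k-Z_k-2\eps c_k\le t'_{k-1}.
\]
The bound persists because $t'_{k-1}$ does not decrease. This proves the claim. In particular, band $0$ passes on nothing, and every job is placed.

Every job offered to band $k$ is small for it. In one phase, a machine of speed $s$ in band $k$ therefore receives at most $2\eps s+\eps2^{-k}\le4\eps s$ more than the size of its slots and containers. Summing over the phases, its volume is at most the label of its block (or zero, if it has none) plus $8\eps s$. By Lemma~\ref{le:record} and $\OPT\ge1/4$, the makespan is at most
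\[
\hat\rho\max\{E(x),1/4\}+8\eps\le(\hat\rho+O(\eps))\,\OPT .
\]
The number of stages per job is polynomial in the input length, which gives the time bound.
\end{proof}

\section{Extensions}\label{ap:ext}

\subsection{The worst choice of speeds}

\begin{theorem}
The supremum of $\rho(P)$ over all sets $P$ of $m$ related machines can be computed up to an additive error $\eps$ in time $(m/\eps)^{O(\eps^{-3}\log(1/\eps))}$.
\end{theorem}
\begin{proof}
We may allow fewer than $m$ machines, since arbitrarily slow machines change $\rho(P)$ arbitrarily little. Round $P$ and form its blocks. Machines are left over only in bands with $b_k>1$. Those of band $k$ have total speed at most $q_{k-w}/(2\eps)<\eps\beta_{k-w}$.

In order of increasing $k$, attach each leftover machine to a host in bands $0,\dots,k-w$ whose attached speed is still less than $\eps$ times its own. Such a host exists by Lemma~\ref{le:shares}. A host of speed $s$ gets speed at most $2\eps s$ directly, and at most $2\eps s/(1-2\eps)$ if chains of attachments are included. Every chain ends at a machine in a block. Redirecting jobs along the chains shows that deleting the leftover machines changes $\rho(P)$ by $O(\eps)$.

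What remains is determined by $N$, the block sizes, and the number of blocks in each class. Let $L=\log(m/\eps)$. The block sizes form a nondecreasing sequence of powers of two bounded by $m^2/\eps$, and there are $2^{O(L)}$ such sequences. By~\eqref{eq:blocks}, the numbers $\lceil\log(1+a_k)\rceil$ can be chosen in $2^{O(\omega L)}$ ways, and then the numbers of blocks in $2^{O(\omega L/\eps)}$ ways. Apply Theorem~\ref{th:main} to every resulting set of at most $m$ machines, and return the largest value.
\end{proof}

\subsection{Identical machines with a few extra machines}

For $M\ge m$, let $\rho(M,m)$ be the optimal ratio of an online algorithm on $M$ identical machines against the optimum on $m$ machines. Thus $\rho(m)=\rho(m,m)$, and $\rho(M,m)\le2$. Lemma~\ref{le:follow} lets us transfer algorithms between any two numbers of machines.

\begin{lemma}\label{le:transfer}
Let $K=\eps^{-5}$, $M\ge m>K$ and $M'\ge m'(M+K)/(m-K)+K$. An $r$-competitive algorithm $A$ for the pair $(M,m)$, with $r\le8$, yields an $(r+O(\eps))$-competitive algorithm for $(M',m')$.
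\end{lemma}
\begin{proof}
We use the types and labels of the case $N=0$, so there are at most $d$ types. Let $I$ be the rounded real list, and let $\OPT'$ be its optimum on $m'$ machines. Choose $T$ as in Lemma~\ref{le:upper}, so that $1/4\le\OPT'\le1$. Put $\lambda=(m-K)/m'$. We feed $A$ so that, in the current phase, it has received $\lfloor\lambda Y(p)/p\rfloor$ jobs of size $p$ for each type $p$. Call its list $I^*$.

For each size above $\eps$, the list $I^*$ has at most $\lambda$ times as many jobs as $I$. Call a multiset of such sizes a \emph{configuration} if its sum is at most $\OPT'$. Give weight $\lambda$ to each machine of an optimal schedule of $I$. This covers the jobs of $I^*$ larger than $\eps$ by configurations of total weight $m-K$. A basic optimal solution of the covering linear program uses at most $d\le K$ configurations. Rounding it up therefore needs at most $m$ machines. The volume of $I^*$ is at most $\lambda m'\,\OPT'\le m\,\OPT'$, so the other jobs can be added greedily. Hence $I^*$ has optimum at most $\OPT'+\eps$ on $m$ machines.

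Regard each assignment of $A$ as a step. The labels of its machines are at most $r(\OPT'+\eps)+2\eps^2\le32$. Apply Lemma~\ref{le:follow} with $b=\lambda$, using one real machine for each of the $\lfloor M/\lambda\rfloor$ blocks. The slots of size $p$, or the containers if $p=\eps$, then have total size at least $Y(p)-1/\lambda-32H(d+1)$.

A job of top type takes a free slot of its size. A job of type $\eps$ goes to a machine whose small jobs in this phase do not yet fill its containers. The load of each of these machines exceeds its label by at most $2\eps$. If a job cannot be placed in this way, we call it \emph{rejected}. By considering the last rejection of each type, we see that the volume rejected in one phase is at most
\[
U=d\big(1/\lambda+32H(d+1)\big).
\]

For the rejected jobs we keep $\omega$ groups of $\lfloor8U\rfloor+1$ machines, and use them cyclically, one group per phase. A job larger than $1/8$ gets a machine of its own. The others are packed by Next Fit with capacity $1/4$. All machines used, except possibly one, receive more than $1/8$, so the group is large enough. Each receives at most $\OPT'$ in this phase. Its load from earlier phases is at most $\eps+\eps^2+\dots\le2\eps$.

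The groups contain $O(\omega^2/\eps)/\lambda+O(\omega^3\eps^{-4})\le K/\lambda+K$ machines. In total we use at most $(M+K)/\lambda+K\le M'$ machines, and the makespan is at most $(r+O(\eps))\OPT'$.
\end{proof}

\begin{theorem}\label{th:identical}
The following hold for identical machines.
\begin{enumerate}
\item If $k\ge1$ and $M\ge\max\{m,k\}$, then $\rho(m+k,m)\le\rho(M)+O(k^{-1/5})$.
\item There is a constant $\rho_\infty\le\liminf_m\rho(m)$ such that $\rho(m+k(m),m)\to\rho_\infty$ whenever $k(m)\to\infty$ and $k(m)=o(m)$.
\item Let $0<\eps\le1/2$ and $0<\delta\le1$. For every $m$, there is an algorithm on $\lfloor(1+\delta)m\rfloor$ machines with ratio at most $\rho(m)+\eps$ against the optimum on $m$ machines, which is obtained by solving a game of size $(1/(\eps\delta))^{O(\eps^{-2})}$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. We may assume that $k$ is large. Choose $\eps$ with $4K\le k<128K$. Since $M\ge\max\{m,3K\}$, we have $m(M+K)/(M-K)+K\le m+4K$. Apply Lemma~\ref{le:transfer} to the pairs $(M,M)$ and $(m+k,m)$.

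2. Let $k'(m)=o(m)$ be nonnegative, and fix $m'$ and $\eps$. For all large $m$, Lemma~\ref{le:transfer} leads from $(m+k'(m),m)$ to $(m'+K+1,m')$. So
\[
\rho(m'+K+1,m')\le\liminf_m\rho(m+k'(m),m)+O(\eps)\qquad\text{for every }m'.
\]
If $k(m)\to\infty$, letting $m'\to\infty$ and then $\eps\to0$ gives
\[
\limsup_m\rho(m+k(m),m)\le\liminf_m\rho(m+k'(m),m).
\]
Taking $k'=k$ shows that the limit exists. Exchanging two such sequences shows that it does not depend on the sequence. Taking $k'=0$ gives $\rho_\infty\le\liminf_m\rho(m)$.

3. Put $n=\lceil11K/\delta\rceil$. For $m<n$, use Theorem~\ref{th:main}. For $m\ge n$, the computation in part~1 gives $\rho(n+4K,n)\le\rho(m)+O(\eps)$. Play the game of Section~\ref{sec:graph} with $n+4K\le2n$ single-machine blocks, with $c_0=\beta_0=n$, and with all optima taken on $n$ machines. The proof of Theorem~\ref{th:main} applies unchanged, since $Z_0\le64c_0$ still holds and the additional machines only add room. This game has size $n^{O(\eps^{-2})}$. It gives an algorithm of ratio $\rho(n+4K,n)+O(\eps)$ for the pair $(n+4K,n)$. Finally,
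\[
m\,\frac{n+5K}{n-K}+K\le m+\frac{8Km}{n}\le\lfloor(1+\delta)m\rfloor .
\]
So Lemma~\ref{le:transfer} turns this algorithm into the required one, after dividing $\eps$ by a constant.
\end{proof}

\end{document}
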